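\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rex}{\mathrm{ex}}
\newcommand{\rSPEX}{\mathrm{SPEX}}

\title{A short proof of the spectral Tur\'an theorem\\ for intersecting even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_{2k_1,\ldots,2k_t}$ consist of $t$ even cycles, of lengths $2k_1,\ldots,2k_t$, that share one vertex and are otherwise disjoint. Desai determined, for large $n$, the unique $n$-vertex graph of maximum spectral radius with no copy of $C_{2k_1,\ldots,2k_t}$. We give a short elementary proof of this theorem for all choices of cycle lengths. It uses no bounds on Tur\'an numbers, and it reads the extremal structure off a single inequality for the Perron vector. The case $t=1$ includes the spectral even cycle theorem of Cioab\u{a}, Desai and Tait.
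\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$, and the Tur\'an number $\rex(n,F)$ is the largest size of an $F$-free graph of order $n$. The theorems of Tur\'an and of Erd\H{o}s, Stone and Simonovits determine this number asymptotically unless $F$ is bipartite. Much less is known in the bipartite case, already for even cycles.

For integers $2\le k_1\le\cdots\le k_t$, the \emph{intersecting even cycle} $C_{2k_1,\ldots,2k_t}$ is the union of cycles of lengths $2k_1,\ldots,2k_t$ that share one vertex, the \emph{center}, and are otherwise disjoint. Its Tur\'an number is $O(n^{3/2})$, by theorems of F\"uredi \cite{Fur} and of Alon, Krivelevich and Sudakov \cite{AKS}.

The spectral Tur\'an problem asks instead for the set $\rSPEX(n,F)$ of $F$-free graphs $G$ of order $n$ that maximize the adjacency spectral radius $\lambda(G)$. For $C_4$ it was solved by Nikiforov \cite{Nik07} when $n$ is odd, and by Zhai and Wang \cite{ZW} when $n$ is even. Nikiforov \cite{Nik10} conjectured the answer for longer even cycles. His conjecture was proved for $C_6$ by Zhai and Lin \cite{ZL}, and in general by Cioab\u{a}, Desai and Tait \cite{CDT}. Desai \cite{Des} then settled the problem for all intersecting even cycles.

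Let $S_{n,k}$ be the join of $K_k$ with an independent set of $n-k$ vertices. Placing one edge in the independent set gives $S_{n,k}^+$, and placing $\lfloor (n-k)/2\rfloor$ disjoint edges there gives $F_{n,k}$. Put
\[
\kappa:=\sum_{i=1}^t(k_i-1).
\]
We give a new proof of the two main theorems of \cite{Des}.

\begin{theorem}[Desai]\label{thm:long}
Suppose that $k_t\ge3$ and that $n$ is sufficiently large. Then $S_{n,\kappa}^+$ is the only $C_{2k_1,\ldots,2k_t}$-free graph $G$ of order $n$ with $\lambda(G)\ge\lambda(S_{n,\kappa}^+)$.
\end{theorem}

\begin{theorem}[Desai]\label{thm:four}
Suppose that $k_1=\cdots=k_t=2$ and that $n$ is sufficiently large. Then $F_{n,t}$ is the only $C_{4,\ldots,4}$-free graph $G$ of order $n$ with $\lambda(G)\ge\lambda(F_{n,t})$.
\end{theorem}

Two later papers are close to this one. Byrne, Desai and Tait \cite{BDT} describe $\rSPEX(n,F)$ for many graphs $F$, but under the hypothesis $\rex(n,F)=O(n)$, which fails when $F$ contains a cycle. Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} treat a single cycle $C_{2k+2}$ with $k$ large, and show that $n$ need only be linear in $k$. Their proof uses an upper bound on $\rex(n,C_{2k+2})$, a theorem of Voss and Zuluaga on long even cycles, and a hierarchy of small constants.

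As in \cite{CDT,Des}, the main task is to find a spanning $K_{\kappa,n-\kappa}$ in an extremal graph. In \cite{Des} this is done by sorting the vertices with three thresholds on their Perron entries and repeatedly refining estimates for the resulting classes. That argument starts from the Tur\'an bounds above, and needs a further induction when one of the cycles is a $C_4$. For $\kappa\ge2$ we replace all of these steps by one inequality. If $x$ is the Perron vector with largest entry $1$, and $\sigma$ is the sum of its $\kappa$ largest entries, then
\begin{equation}\label{eq:key}
\lambda^2x_v\le\sigma\, d(v)+O(\sqrt n)\qquad\text{for every vertex }v.
\end{equation}
Since $\lambda^2\ge\kappa(n-\kappa)$, this shows at once that $\kappa$ vertices have entry close to $1$ and degree close to $n$.

Several ingredients come from earlier work. The use of the eigenvalue equation for $\lambda^2$, followed by the rewiring of an exceptional vertex, is from \cite{TT,CDT,Des}. Lemma~\ref{lem:paths} is a crude version, for several paths, of lemmas of Nikiforov \cite{Nik09} and of \cite{KLSWZ}. The idea of integrating such a bound over level sets, and combining it with a bound on the sum of the Perron entries, appears in \cite{KLSWZ}. The main new step is Lemma~\ref{lem:second}, a neighborhood argument in the spirit of Bondy and Simonovits \cite{BS}, together with its use in Lemma~\ref{lem:key}. It bounds the sum of the Perron entries without any Tur\'an number, and it treats $4$-cycles and longer cycles alike.

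For $\kappa\ge2$ we assume only the Perron--Frobenius theorem and the Rayleigh principle. The case $\kappa=1$, a single $C_4$, is quoted from the literature in \cite{Des}. We include a short proof of it as well, which for odd $n$ relies on the classical friendship theorem.

\section{Organization and Notation}

Section~\ref{sec:lemmas} contains four combinatorial lemmas. In Section~\ref{sec:structure} we prove \eqref{eq:key} and find the spanning $K_{\kappa,n-\kappa}$. The theorems are deduced in Section~\ref{sec:proof}.

Throughout, $\cC:=C_{2k_1,\ldots,2k_t}$. Note that $t\le\kappa$. The color classes of $\cC$ have sizes $\kappa+1$ and $\kappa+t$, so $\cC$ has at most $4\kappa$ vertices and is a subgraph of $K_{\kappa+1,2\kappa}$.

For a graph with vertex set $V$, we write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $d_U(v):=|N(v)\cap U|$. For sets $U,W\subseteq V$, \emph{not necessarily disjoint}, let
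\[
e(U,W):=\sum_{w\in W}d_U(w)
\]
be the number of adjacent ordered pairs in $U\times W$. The length of a path is its number of edges, so a single vertex is a path of length $0$. Given a vector $x$ indexed by $V$, we call $x_v$ the \emph{weight} of $v$ and write $x(U):=\sum_{u\in U}x_u$. The constants implied by $O(\cdot)$ depend only on $\kappa$.

\section{Lemmas from extremal graph theory}\label{sec:lemmas}

We begin with a greedy embedding of paths.

\begin{lemma}\label{lem:paths}
Let $a_1,\ldots,a_r\ge0$ be integers with $r\le\kappa$ and $\sum a_i\le\kappa$, and let $U,W$ be sets of vertices in a graph. If the graph does not contain $r$ disjoint paths of lengths $2a_1,\ldots,2a_r$ with all their ends in $U$, then
\[
e(U,W)\le(\kappa-1)|U|+10\kappa|W|.
\]
\end{lemma}

\begin{proof}
Suppose first that $U$ and $W$ are disjoint. Repeatedly delete a vertex of $U$ with fewer than $\kappa$ remaining neighbors in $W$, or a vertex of $W$ with fewer than $2\kappa$ remaining neighbors in $U$. If any vertex survives, then at least $2\kappa$ vertices of $U$ survive. We can then build the paths greedily among the survivors, alternating between $U$ and $W$, because together they need at most $\kappa$ vertices of $W$ and at most $2\kappa$ vertices of $U$. Hence every vertex is deleted, and
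\begin{equation}\label{eq:disjoint}
e(U,W)\le(\kappa-1)|U|+2\kappa|W|.
\end{equation}

In general, $e(U,W)=e(U\setminus W,W)+e(U\cap W,W)$, and \eqref{eq:disjoint} applies to the first term. For the second, let $X$ be a uniformly random subset of $U\cap W$. The expectation of $e(X,W\setminus X)$ is at least $\frac14e(U\cap W,W)$, while $e(X,W\setminus X)\le2\kappa|W|$ for every $X$ by \eqref{eq:disjoint}. So the second term is at most $8\kappa|W|$.
\end{proof}

We apply this lemma first to the neighborhood of a vertex, and then one step further out.

\begin{lemma}\label{lem:first}
Let $G$ be a $\cC$-free graph of any order $n$. For every $v\in V$ and $W\subseteq V$,
\[
e(N(v),W)\le\min\{\kappa,|W|\}\,d(v)+10\kappa|W|.
\]
In particular, $\sum_{u\sim v}d(u)=e(N(v),V)\le11\kappa n$.
\end{lemma}

\begin{proof}
Disjoint paths of lengths $2k_1-2,\ldots,2k_t-2$ in $G-v$ with ends in $N(v)$ would form a copy of $\cC$ with center $v$. So Lemma~\ref{lem:paths} gives $e(N(v),W\setminus\{v\})\le(\kappa-1)d(v)+10\kappa|W|$, and $v$ itself contributes at most $d(v)$ more. Also, trivially, $e(N(v),W)\le|W|\,d(v)$.
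\end{proof}

\begin{lemma}\label{lem:second}
Let $G$ be a $\cC$-free graph of order $n$, and let $v\in V$. There are sets $T,D\subseteq V$ with $|T|\le4\kappa$ and $\sum_{w\in D}d(w)=O(n)$ such that every vertex outside $D$ has at most one neighbor in $N(v)\setminus T$.
\end{lemma}

\begin{proof}
Choose cycles of lengths $2k_1,2k_2,\ldots$ through $v$, otherwise disjoint, for as long as possible. Since $G$ is $\cC$-free, this fails at some step $i\le t$. Let $T$ consist of $v$ and the vertices of the cycles already chosen. Then $|T|\le4\kappa$, and no $2k_i$-cycle meets $T$ exactly in $v$.

Let $H:=G-(T\cup N(v))$, and let $U$ be the set of vertices of $H$ that have at least two neighbors in $N(v)\setminus T$. Suppose that $H$ has a path of length $2k_i-4$ with both ends in $U$. Its ends, which coincide if $k_i=2$, can be joined to two distinct vertices of $N(v)\setminus T$, and these to $v$. This gives a $2k_i$-cycle of the kind just excluded. So there is no such path, and Lemma~\ref{lem:paths} gives $e(U,V(H))\le11\kappa n$.

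Put $D:=T\cup N(v)\cup U$. By the choice of $U$, every vertex outside $D$ has at most one neighbor in $N(v)\setminus T$. At most $4\kappa n$ edges meet $T$, and at most $11\kappa n$ edges meet $N(v)$ by Lemma~\ref{lem:first}. Every other edge meeting $D$ lies in $H$ and meets $U$. Hence at most $26\kappa n$ edges meet $D$, and $\sum_{w\in D}d(w)\le52\kappa n$.
\end{proof}

The last lemma says which edges can be added to $K_{\kappa,n-\kappa}$. This was also observed in \cite{Des}.

\begin{lemma}\label{lem:finish}
Let $n\ge4\kappa$, and let $G$ be a graph of order $n$ that contains $K_{\kappa,n-\kappa}$ with parts $L$ and $R$, where $|L|=\kappa$. If $k_t=2$, then $G$ is $\cC$-free exactly when the edges inside $R$ form a matching. If $k_t\ge3$, then $G$ is $\cC$-free exactly when there is at most one edge inside $R$.
\end{lemma}

\begin{proof}
Suppose that the condition on $R$ holds. A $2k_i$-cycle with fewer than $k_i$ vertices in $L$ has at least two edges inside $R$, and it has two adjacent such edges if $k_i=2$. So in a copy of $\cC$ the $i$th cycle has at least $k_i$ vertices in $L$, for every $i$. The copy then has at least $\sum k_i-(t-1)=\kappa+1$ vertices in $L$, which is impossible.

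Suppose that the condition fails. Then $R$ contains a path on three vertices, or else $k_t\ge3$ and $R$ contains two disjoint edges. Arrange $k_t-1$ vertices of $L$ in a circle, leaving $k_t-1$ gaps. Fill one gap with the path, or two gaps with the two edges, and fill every other gap with a new vertex of $R$. The result is a $2k_t$-cycle. Take one of its vertices in $L$ as the center. There remain $\sum_{i<t}(k_i-1)$ vertices of $L$, which together with unused vertices of $R$ supply the other $t-1$ cycles of $\cC$.
\end{proof}

\section{Structural results for extremal graphs}\label{sec:structure}

In this section $n$ is large, $G\in\rSPEX(n,\cC)$, and $\lambda:=\lambda(G)$. The graph $G$ is connected, since otherwise connecting its components by bridges would increase $\lambda$ without creating a new cycle. Let $x$ be its positive Perron vector, scaled so that the largest weight is $x_z=1$. For every $U\subseteq V$ and $v\in V$, the eigenvalue equation gives
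\begin{equation}\label{eq:eigen}
\lambda\,x(U)=\sum_{w\in V}d_U(w)x_w\le\sum_{u\in U}d(u),
\qquad\qquad
\lambda^2x_v=\sum_{w\in V}d_{N(v)}(w)x_w.
\end{equation}
The graph $K_{\kappa,n-\kappa}$ is $\cC$-free, and $\lambda^2=\lambda^2x_z\le e(N(z),V)$. With Lemma~\ref{lem:first}, these facts yield
\begin{equation}\label{eq:lambda}
\kappa(n-\kappa)\le\lambda^2\le11\kappa n.
\end{equation}
Let $L$ be a set of $\kappa$ vertices of largest weight, and let $\sigma:=x(L)\le\kappa$.

\begin{lemma}\label{lem:key}
If $\kappa\ge2$, then $\lambda^2x_v\le\sigma\,d(v)+O(\sqrt n)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Fix $v$, and take $T$ and $D$ from Lemma~\ref{lem:second}. By \eqref{eq:eigen} we have $\lambda\,x(D)=O(n)$, so $x(D)=O(\sqrt n)$ by \eqref{eq:lambda}. We split the sum for $\lambda^2x_v$ in \eqref{eq:eigen} according to whether $w$ lies in $D$.

If $w\notin D$, then $d_{N(v)}(w)\le1+d_T(w)$. Therefore
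\[
\sum_{w\notin D}d_{N(v)}(w)x_w\le x(V)+\lambda\,x(T)=x(V)+O(\sqrt n).
\]
For the other terms, apply Lemma~\ref{lem:first} to the level sets $D_s:=\{w\in D:x_w>s\}$:
\[
\sum_{w\in D}d_{N(v)}(w)x_w=\int_0^1e(N(v),D_s)\,ds
\le d(v)\int_0^1\min\{\kappa,|D_s|\}\,ds+10\kappa\,x(D).
\]
At least $\min\{\kappa,|D_s|\}$ vertices of $L$ have weight greater than $s$, so the last integral is at most $\sigma$. Adding the two estimates gives
\begin{equation}\label{eq:almost}
\lambda^2x_v\le\sigma\,d(v)+x(V)+O(\sqrt n).
\end{equation}
Now sum \eqref{eq:almost} over all $v$. Since $\sum_vd(v)\le\lambda n$ by the Rayleigh principle, we obtain
\[
(\lambda^2-n)\,x(V)\le\kappa\lambda n+O(n^{3/2})=O(n^{3/2}).
\]
As $\kappa\ge2$, \eqref{eq:lambda} gives $\lambda^2-n\ge n-\kappa^2$. Thus $x(V)=O(\sqrt n)$, and the lemma follows from \eqref{eq:almost}.
\end{proof}

\begin{lemma}\label{lem:spanning}
If $\kappa\ge2$, then $G$ contains $K_{\kappa,n-\kappa}$.
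\end{lemma}

\begin{proof}
Lemma~\ref{lem:key} at the vertex $z$ gives $\kappa(n-\kappa)\le\sigma n+O(\sqrt n)$. So $\sigma=\kappa-O(n^{-1/2})$, and every vertex of $L$ has weight $1-O(n^{-1/2})$. Since $\sigma\le\kappa$, the same lemma and \eqref{eq:lambda} also give
\begin{equation}\label{eq:degree}
nx_v\le d(v)+O(\sqrt n)\qquad\text{for every }v.
\end{equation}
Hence every vertex of $L$ has degree $n-O(\sqrt n)$. Let $R$ be the common neighborhood of $L$, and let $\cE:=V\setminus(L\cup R)$. Then $|\cE|=O(\sqrt n)$, and we must show that $\cE$ is empty.

A vertex outside $L$ has fewer than $2\kappa$ neighbors in $R$, because $\cC\subseteq K_{\kappa+1,2\kappa}$. Its degree is therefore $O(\sqrt n)$, and by \eqref{eq:degree} its weight is $O(n^{-1/2})$.

Suppose that $\cE\ne\emptyset$, and let $v$ be a vertex of minimum degree in $G[\cE]$. Lemma~\ref{lem:first}, applied to $G[\cE]$, gives $d_\cE(v)^2\le11\kappa|\cE|$. So $v$ has $O(n^{1/4})$ neighbors outside $L$. It has at most $\kappa-1$ neighbors in $L$, whence
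\[
\lambda x_v\le\kappa-1+O(n^{1/4})\cdot O(n^{-1/2})<\sigma.
\]
Form $G'$ from $G$ by replacing the neighborhood of $v$ with $L$. The adjacency matrices satisfy
\[
x^{\mathsf T}A(G')x-x^{\mathsf T}A(G)x=2x_v(\sigma-\lambda x_v)>0,
\]
so $\lambda(G')>\lambda$. By extremality $G'$ contains a copy of $\cC$, and this copy must use $v$. Replacing $v$ by a vertex of $R$ outside the copy gives a copy of $\cC$ in $G$, a contradiction.
\end{proof}

Only the case $\cC=C_4$ remains. It is known from \cite{Nik07,ZW}, and a reader who accepts those results may skip the next lemma. As in \cite{Nik07}, for odd $n$ we use the \emph{friendship theorem} of Erd\H{o}s, R\'enyi and S\'os \cite{ERS}: if every two vertices of a finite graph have exactly one common neighbor, then some vertex is adjacent to all others. For even $n$ we give a parity argument.

\begin{lemma}\label{lem:C4}
If $\kappa=1$, then $G$ contains $K_{1,n-1}$.
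\end{lemma}

\begin{proof}
Let $m(v)$ be the number of vertices $w\ne v$ that have no common neighbor with $v$. Since $G$ is $C_4$-free, $m(v)=n-1+d(v)-\sum_{u\sim v}d(u)$. Multiplying by $x_v$ and summing, we get
\[
\sum_vm(v)x_v=q(\lambda)\,x(V),\qquad\text{where }q(s):=n-1+s-s^2.
\]
The same identity holds for $F_{n,1}$, whose spectral radius $\mu$ satisfies $1<\mu\le\lambda$.

If $n$ is odd, then $m$ vanishes on $F_{n,1}$, so $q(\lambda)\le q(\mu)=0$. Hence $m$ vanishes on $G$, and the friendship theorem applies.

Let $n$ be even. On $F_{n,1}$, the function $m$ is $1$ at both ends of the pendant edge and $0$ elsewhere. These ends have weights $1$ and $1/\mu$, and the total weight is $1+\mu$, so $q(\mu)=1/\mu$. Since $q(s)-1/s$ decreases for $s\ge1$, it follows that $\lambda q(\lambda)\le1$.

In $G$, let $Y:=\{v:m(v)\ge1\}$, and let $Z\subseteq Y$ be the set of ends of edges that lie in no triangle. If $v\notin Z$, then $N(v)$ induces a perfect matching, so $d(v)$ is even. If $v\notin Y$, then $\sum_{u\sim v}d(u)=n-1+d(v)$ is odd, so $v$ has a neighbor of odd degree, which must lie in $Z$. Every vertex of $Z$ also has a neighbor in $Z$. Thus $d_Z(v)\ge1$ unless $v\in Y\setminus Z$, and \eqref{eq:eigen} gives
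\[
x(V)\le\lambda\,x(Z)+x(Y\setminus Z)\le\lambda\,x(Y)\le\lambda\sum_vm(v)x_v=\lambda q(\lambda)\,x(V)\le x(V).
\]
Equality holds throughout. So $Y=Z$, and every vertex $v$ has $m(v)\le1$ and $d_Z(v)=1$. In particular no two vertices of $Z$ have a common neighbor, and $m\le1$ then forces $Z$ to consist of two adjacent vertices $a$ and $b$.

The sets $N(a)\setminus\{b\}$ and $N(b)\setminus\{a\}$ partition $V\setminus Z$, and no edge joins them because $G$ is $C_4$-free. A vertex of one set therefore has no common neighbor with a vertex of the other. Since $Y=Z$, one of the sets is empty, and so $a$ or $b$ has degree $n-1$.
\end{proof}

\section{Proof of Theorems \ref{thm:long} and \ref{thm:four}}\label{sec:proof}

Let $G^*:=S_{n,\kappa}^+$ if $k_t\ge3$. If $k_t=2$, then $\kappa=t$, and we let $G^*:=F_{n,t}$. In both cases $G^*$ is $\cC$-free by Lemma~\ref{lem:finish}.

Let $G\in\rSPEX(n,\cC)$, so that $\lambda(G)\ge\lambda(G^*)$. By Lemmas~\ref{lem:spanning} and~\ref{lem:C4}, $G$ contains $K_{\kappa,n-\kappa}$. By Lemma~\ref{lem:finish}, $G$ is then isomorphic to a subgraph of $G^*$. A proper subgraph of a connected graph has smaller spectral radius, so $G\cong G^*$. Thus $\rSPEX(n,\cC)=\{G^*\}$, and every other $\cC$-free graph of order $n$ has spectral radius less than $\lambda(G^*)$. \qed

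\begin{remark}
Every implied constant above, and every lower bound imposed on $n$, is polynomial in $\kappa$. So both theorems hold once $n$ exceeds a fixed polynomial in $\kappa$. The proof in \cite{Des} applies the pigeonhole principle to sets of $\kappa$ vertices, and needs $n$ to be at least exponential in $\kappa$. For a single long cycle, the linear bound of \cite{KLSWZ} is better than ours.
\end{remark}

\end{document}
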